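\documentclass[fleqn,reqno,11pt,a4paper]{amsart}

\usepackage[margin=22mm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}

\newcommand{\Acal}{\mathcal{A}}
\newcommand{\Fcal}{\mathcal{F}}
\newcommand{\Hcal}{\mathcal{H}}
\newcommand{\Lcal}{\mathcal{L}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\eps}{\varepsilon}
\newcommand{\wn}[1]{{|\!|\!| #1 |\!|\!|}}
\DeclareMathOperator{\re}{Re}

\begin{document}

\title[Strong solutions to a thin-film equation]{Local strong solutions to a non-Newtonian thin-film equation via a single analytic semigroup}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of the existence theorem of Lienstromberg and M\"uller for abstract quasilinear parabolic problems with H\"older continuous dependence. We deduce their results on existence and uniqueness of positive strong solutions to the Ellis thin-film equation in fractional Sobolev and little H\"older spaces. The equation is rewritten so that the elliptic operator is constant and its variation multiplies the time derivative instead. Schauder's theorem and one elementary estimate for a single analytic semigroup then suffice. No linear problem with a time-dependent operator has to be solved.
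\end{abstract}

\maketitle

\section{Introduction}

The subject of this note is the fourth-order problem
\begin{equation}\label{eq:TF}
\begin{cases}
u_t+a\bigl(u^3\bigl[1+|buu_{xxx}|^{\alpha-1}\bigr]u_{xxx}\bigr)_x=0, & t>0,\ x\in\Omega:=(-l,l),\\
u_x=u_{xxx}=0, & t>0,\ x\in\partial\Omega,\\
u(0,\cdot)=u_0, & x\in\Omega,
\end{cases}
\end{equation}
for the height $u$ of a thin film of an Ellis fluid driven by capillarity. The constants $a,b$ are positive and $\alpha>1$ is the flow behaviour exponent. A derivation can be found in \cite[Sec.~2]{LM}.

\medskip

The theory of weak solutions to the Newtonian equation starts with \textsc{Bernis} and \textsc{Friedman} \cite{BF}. Special solutions of the equation in \eqref{eq:TF} were studied by \textsc{Ansini} and \textsc{Giacomelli} \cite{AG}, and strong solutions were constructed by \textsc{Lienstromberg} and \textsc{M\"uller} \cite{LM}; see \cite{ABL} for a two-phase version. In non-divergence form \eqref{eq:TF} is a quasilinear problem
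\begin{equation}\label{eq:QP}
\dot u+\Acal(u)u=\Fcal(u),\quad t>0,\qquad u(0)=u_0,
\end{equation}
whose leading coefficient contains $|u_{xxx}|^{\alpha-1}$. If $\alpha<2$, then $\Acal$ is merely H\"older continuous and the Lipschitz theory of \textsc{Amann} \cite{A93} does not apply. The central result \cite[Thm.~4.2]{LM} is an existence theorem for \eqref{eq:QP} in this situation. It yields solutions of \eqref{eq:TF} in Sobolev and H\"older spaces \cite[Thms.~5.1 and 5.4]{LM}, and these are unique \cite[Thm.~6.2]{LM}. We reprove all four theorems.

\medskip

The proof in \cite{LM} applies Schauder's theorem to the map sending $v$ to the solution of $\dot u+\Acal(v(t))u=\Fcal(v(t))$, a strategy which goes back to \textsc{Sobolevskii} \cite{So} (see also \cite[Part~2]{Fr}). Most of the work is thereby delegated to the non-autonomous linear theory \cite{So,Ta}, \cite[Ch.~II]{A95}. One needs the evolution operator, its regularity, estimates that are uniform in $v$, and continuous dependence on $v$. Evolution operators also underlie later work on the Lipschitz case, such as \cite{MW}.

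It is tempting to freeze the operator at $A=\Acal(u_0)$ and to put $(A-\Acal(u))u$ on the right-hand side. But the resulting map need not be a contraction, and it gains no compactness in the domain of $A$. Nor do bounds in this domain survive limits in weaker norms when the domain is a space like $C^4$. Our observation is that the difficulty disappears if \eqref{eq:QP} is first multiplied by $A\Acal(u)^{-1}$. This gives
\begin{equation}\label{eq:idea}
\dot u+Au=\bigl(1-A\Acal(u)^{-1}\bigr)\dot u+A\Acal(u)^{-1}\Fcal(u).
\end{equation}
The only term of top order on the right is now $\dot u$, and it has a small coefficient. In any Banach space, uniform convergence of functions with equicontinuous derivatives implies convergence of the derivatives. Hence Schauder's theorem applies to \eqref{eq:idea} directly, and only the semigroup $e^{-tA}$ is ever used. The argument works on open sets, so the truncation of the coefficient and the separate positivity argument in \cite{LM} are not needed either.

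\medskip

Apart from this use of \eqref{eq:idea}, the ingredients are known. Freezing the operator and appealing to maximal regularity is the method of \textsc{Da Prato} and \textsc{Grisvard} \cite{DG} and of \textsc{Lunardi} \cite{Lu84}. Lemma~\ref{lem:linear} is a form of the classical maximal H\"older regularity, cf.\ \cite{Si} and \cite[Sec.~4.3]{Lu95}. Variable operators in front of $\dot u$ occur together with Schauder's theorem in \cite{ADLO}, in Hilbert spaces and by way of a non-autonomous linear theory. The uniqueness proof is a condensed version of the energy argument of \cite{BF,LM}. We prove all of the estimates involved. We quote only Schauder's theorem, the basic facts on semigroups and interpolation listed in Section~\ref{sec:linear}, and the description \eqref{eq:spaces} of two interpolation spaces.

\medskip

The note is organised as follows. Section~\ref{sec:linear} contains the linear estimate and Section~\ref{sec:abstract} the abstract theorem. Existence for \eqref{eq:TF} is deduced in Section~\ref{sec:film}. Uniqueness and the maximal time of existence are treated in Sections~\ref{sec:unique} and~\ref{sec:max}.

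\section{An estimate for autonomous linear parabolic problems}\label{sec:linear}

Let $E_1\hookrightarrow E_0$ be a dense and compact embedding of Banach spaces. For $0<\theta<1$ let $E_\theta$ be the complex interpolation space, a real one $(E_0,E_1)_{\theta,q}$ with $q<\infty$, or the continuous one. We write $\|\cdot\|_\theta$ for the norm of $E_\theta$. Then $E_1$ is dense in $E_\theta$. For $0\le\theta<\rho\le1$ the embedding $E_\rho\hookrightarrow E_\theta$ is compact, and
\begin{equation}\label{eq:interp}
\|x\|_\theta\le C\|x\|_0^{1-\theta/\rho}\|x\|_\rho^{\theta/\rho},
\end{equation}
see \cite[Sec.~I.2]{A95}. As in \cite{A95}, H\"older continuity on $(0,T]$ means H\"older continuity on compact subintervals.

Let $\Hcal(E_1;E_0)$ be the set of $A\in\Lcal(E_1;E_0)$ such that $-A$ generates a strongly continuous analytic semigroup on $E_0$. For $\kappa\ge1$ we write $A\in\Hcal_\kappa$ if (after complexification)
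\begin{equation*}
\|A\|_{\Lcal(E_1;E_0)}\le\kappa\quad\text{and}\quad\|(\lambda+A)^{-1}\|_{\Lcal(E_0;E_1)}\le\kappa\quad\text{for }\re\lambda\ge0 .
\end{equation*}
We recall from \cite[Ch.~2]{Lu95} that $A\in\Hcal(E_1;E_0)$ if and only if $\omega+A\in\Hcal_\kappa$ for some $\omega\ge0$ and $\kappa\ge1$. We also recall that $A\in\Hcal_\kappa$ implies $\|A^ke^{-tA}\|_{\Lcal(E_0)}\le Ct^{-k}$ for $t>0$ and $k=0,1,2$, with $C$ depending only on $\kappa$. Interpolation gives, for $0\le\theta\le1$ and $k=1,2$,
\begin{equation}\label{eq:sg}
\|A^ke^{-tA}x\|_0\le Ct^{\theta-k}\|x\|_\theta,\qquad
\|e^{-tA}x\|_\theta\le C\|x\|_\theta,\qquad
\|e^{-tA}x\|_\theta\le Ct^{-\theta}\|x\|_0 .
\end{equation}
By density, $e^{-tA}$ is strongly continuous on each $E_\theta$. By the Neumann series, every operator within distance $1/(2\kappa)$ of $\Hcal_\kappa$ belongs to $\Hcal_{2\kappa}$.

\medskip

Fix $0<\nu<\rho\le1$. For $f:(0,T]\to E_0$ we put
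\begin{equation*}
\wn{f}_T=\sup_{0<s\le T}s^{1-\rho}\|f(s)\|_0+\sup_{0<s<t\le T}s^{1-\rho+\nu}\,\frac{\|f(t)-f(s)\|_0}{(t-s)^\nu}.
\end{equation*}

\begin{lemma}\label{lem:linear}
Let $A\in\Hcal_\kappa$, $x\in E_\rho$ and $N:=\|x\|_\rho+\wn{f}_T<\infty$. Then
\begin{equation}\label{eq:duhamel}
u(t)=e^{-tA}x+\int_0^te^{-(t-r)A}f(r)\,dr
\end{equation}
belongs to $C((0,T];E_1)\cap C^1((0,T];E_0)$ and solves $\dot u+Au=f$. Moreover, for $0\le s\le t\le T$ and $0\le\theta<\rho$,
\begin{equation}\label{eq:linear}
\wn{\dot u}_T\le C_0N,\qquad \|u(t)\|_\rho\le C_0N,\qquad \|u(t)-u(s)\|_\theta\le C(\theta)N(t-s)^{\rho-\theta}.
\end{equation}
The constants do not depend on $T$, and they depend on $A$ only through $\kappa$.
\end{lemma}

\begin{proof}
We may assume $N=1$. The candidate for $\dot u$ is
\begin{equation*}
g(t)=e^{-tA}f(t)-Ae^{-tA}x+\int_0^tAe^{-(t-r)A}\bigl(f(t)-f(r)\bigr)\,dr .
\end{equation*}

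(i) Estimate of $g$. The integrand has norm at most $C(t-r)^{\nu-1}r^{\rho-1-\nu}$, so $\|g(t)\|_0\le Ct^{\rho-1}$. Let $0<s<t=s+h$. Since $\int_0^sAe^{-(t-r)A}\,dr=e^{-hA}-e^{-tA}$, we have
\begin{equation*}
g(t)-g(s)=(e^{-hA}-1)g(s)+e^{-hA}\bigl(f(t)-f(s)\bigr)+\int_s^tAe^{-(t-r)A}\bigl(f(t)-f(r)\bigr)\,dr .
\end{equation*}
The last two terms are bounded by $Cs^{\rho-1-\nu}h^\nu$. For the first one we apply the inequality $\|(e^{-hA}-1)y\|_0\le C\min\{\|y\|_0,h\|Ay\|_0\}$ to each term in the definition of $g(s)$. By \eqref{eq:sg} this gives the bound
\begin{equation*}
Cs^{\rho-1}\min\Bigl\{1,\frac hs\Bigr\}+C\int_0^s\min\Bigl\{1,\frac h{s-r}\Bigr\}(s-r)^{\nu-1}r^{\rho-1-\nu}\,dr\le Cs^{\rho-1-\nu}h^\nu .
\end{equation*}
Here we used $\min\{1,\xi\}\le\xi^\nu$ in the first summand and for $r<s/2$. For $r>s/2$ we used $\int_0^\infty\min\{1,h/\tau\}\tau^{\nu-1}\,d\tau=Ch^\nu$. Thus $\wn{g}_T\le C$.

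(ii) The equation. For $\eps>0$ the function $u_\eps=e^{-\eps A}u$ is given by \eqref{eq:duhamel} with a smooth kernel. We may therefore differentiate and obtain $\dot u_\eps=e^{-\eps A}f-Au_\eps=e^{-\eps A}g$ on $(0,T]$. As $f$ and $g$ are continuous there, letting $\eps\to0$ yields $\dot u=g$ and $u=A^{-1}(f-g)$.

(iii) Estimates of $u$. If $\rho=1$, the last identity gives $\|u(t)\|_\rho\le C$. If $\rho<1$, this bound follows from \eqref{eq:sg}, because $\int_0^t(t-r)^{-\rho}r^{\rho-1}\,dr$ is finite and independent of $t$. Finally, $\|u(t)-u(s)\|_0\le C\int_s^tr^{\rho-1}\,dr\le C(t-s)^\rho$, and \eqref{eq:interp} gives the third estimate in \eqref{eq:linear}.
\end{proof}

\section{Existence for the abstract quasilinear problem}\label{sec:abstract}

We use Schauder's theorem in the following form \cite[Cor.~11.2]{GT}: a continuous map of a non-empty closed convex subset of a Banach space into itself has a fixed point if its image is relatively compact.

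\begin{theorem}\label{th:abstract}
Let $0<\beta<\rho\le1$, $0<\sigma<\rho-\beta$ and $0<\mu\le1$. Let $V\subset E_\beta$ be open and let
\begin{equation*}
\Acal:V\to\Hcal(E_1;E_0),\qquad\Fcal:V\to E_0
\end{equation*}
be locally $\mu$-H\"older continuous. Let $D$ be a bounded subset of $E_\rho$ whose closure in $E_\beta$ lies in $V$. Then there is $T>0$ such that for every $u_0\in D$ problem \eqref{eq:QP} has a solution $u:[0,T]\to V$ with
\begin{equation*}
u\in C^{\mu\sigma}((0,T];E_1)\cap C^{1+\mu\sigma}((0,T];E_0)\cap C([0,T];E_\rho)
\end{equation*}
and $u\in C^{\rho-\theta}([0,T];E_\theta)$ for all $0\le\theta<\rho$.
\end{theorem}

Taking $V=E_\beta$ and a ball for $D$ gives \cite[Thm.~4.2]{LM}, where $\rho$ is called $\alpha$. The additional regularity $C^\sigma([0,T];E_{\rho'-\sigma})\cap C^{\rho'-\beta}([0,T];E_\beta)$ for $\beta+\sigma<\rho'<\rho$ stated there follows with $\theta=\rho'-\sigma$ and $\theta=\beta$.

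\begin{proof}
Put $\nu=\mu\sigma$. All constants below are independent of $u_0\in D$ and of $T$.

(i) Reformulation. The closure of $D$ in $E_\beta$ is compact. Each of its points has a neighbourhood on which $\Acal$ and $\Fcal$ are bounded and $\mu$-H\"older and on which $\omega+\Acal(\cdot)\in\Hcal_\kappa$ for some $\omega,\kappa$. By a finite covering there is $\delta>0$ such that these properties hold, with common constants, on all the balls $\{w;\ \|w-u_0\|_\beta\le\delta\}\subset V$, $u_0\in D$. Replacing $\Acal(w)$ by $\omega+\Acal(w)$ and $\Fcal(w)$ by $\omega w+\Fcal(w)$, we may assume $\omega=0$.

Fix $u_0\in D$. For $w$ in the ball around $u_0$ set
\begin{equation*}
A=\Acal(u_0),\qquad P(w)=1-A\Acal(w)^{-1}\in\Lcal(E_0),\qquad Q(w)=A\Acal(w)^{-1}\Fcal(w)\in E_0 .
\end{equation*}
Inversion is Lipschitz continuous on $\Hcal_\kappa$, so $P$ and $Q$ are $\mu$-H\"older. Moreover, $P(u_0)=0$ and $Q(u_0)=\Fcal(u_0)$. Since $A\Acal(w)^{-1}$ is an automorphism of $E_0$, the equation in \eqref{eq:QP} is equivalent to
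\begin{equation}\label{eq:reform}
\dot u+Au=P(u)\dot u+Q(u).
\end{equation}

(ii) An invariant set. Let $M=C_0\sup_{w\in D}(\|w\|_\rho+\|\Fcal(w)\|_0+1)$, and let $T\le1$ satisfy $T^\sigma\le\delta$. Let $K$ be the set of all $v\in C([0,T];E_\beta)\cap C^1((0,T];E_0)$ with
\begin{equation*}
v(0)=u_0,\qquad\|v(t)-v(s)\|_\beta\le|t-s|^\sigma\quad(0\le s,t\le T),\qquad\wn{\dot v}_T\le M .
\end{equation*}
This set is convex and contains the constant function $u_0$. For $v\in K$ define $Sv$ by \eqref{eq:duhamel} with
\begin{equation*}
x=u_0,\qquad f=f_v:=P(v)\dot v+Q(v).
\end{equation*}
The functions $p(t)=P(v(t))$ and $q(t)=Q(v(t))-\Fcal(u_0)$ vanish at $t=0$ and have $\nu$-H\"older seminorm at most $C$. Hence $\wn{q}_\tau\le C\tau^\nu$ for $\tau\le T$. For $0<s<t\le\tau$ we also have $\|p(s)\dot v(s)\|_0\le CM\tau^\nu s^{\rho-1}$ and
\begin{align*}
\|p(t)\dot v(t)-p(s)\dot v(s)\|_0&\le Ct^\nu\|\dot v(t)-\dot v(s)\|_0+C(t-s)^\nu\|\dot v(s)\|_0\\
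&\le CM\tau^\nu s^{\rho-1-\nu}(t-s)^\nu .
\end{align*}
Therefore
\begin{equation}\label{eq:small}
\wn{f_v-\Fcal(u_0)}_\tau\le C_1\tau^\nu,\qquad 0<\tau\le T,\quad v\in K.
\end{equation}
Now fix $T$ so small that also $C_1T^\nu\le1$ and $C(\beta)C_0^{-1}MT^{\rho-\beta-\sigma}\le1$. Then $\wn{f_v}_T\le\|\Fcal(u_0)\|_0+1$. By \eqref{eq:linear}, $Sv\in K$ and $\|Sv(t)\|_\rho\le M$ for all $t$. By the Arzel\`a--Ascoli theorem, $S(K)$ is relatively compact in $C([0,T];E_\beta)$.

(iii) Closedness of $K$ and continuity of $S$. Let $v_n\in K$ converge to $v$ in $C([0,T];E_\beta)$. Let $0<\eps\le t\le T$ and $0<h\le(T-\eps)/2$. Comparing the derivatives with difference quotients of step $\pm h$ taken inside $[\eps,T]$, we find
\begin{equation*}
\|\dot v_n(t)-\dot v_m(t)\|_0\le2M\eps^{\rho-1-\nu}h^\nu+\frac2h\|v_n-v_m\|_{C([0,T];E_0)} .
\end{equation*}
So $(\dot v_n)$ converges locally uniformly on $(0,T]$, necessarily to $\dot v$. It follows that $v\in K$ and that $f_{v_n}(t)\to f_v(t)$ in $E_0$ for every $t>0$. Since $\|f_{v_n}(t)\|_0\le Ct^{\rho-1}$, dominated convergence in \eqref{eq:duhamel} gives $Sv_n\to Sv$ in $C([0,T];E_0)$. By \eqref{eq:interp} and the bound in $E_\rho$, the convergence holds in $C([0,T];E_\beta)$.

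(iv) Conclusion. Schauder's theorem provides $u\in K$ with $u=Su$. By Lemma~\ref{lem:linear}, $u$ solves \eqref{eq:reform} and lies in $C^{\rho-\theta}([0,T];E_\theta)$ for $\theta<\rho$. Both $\dot u$ and $Au=f_u-\dot u$ lie in $C^\nu((0,T];E_0)$. It remains to check continuity in $E_\rho$ at $t=0$. Formula \eqref{eq:duhamel} with $x=u_0$ and $f\equiv\Fcal(u_0)$ gives the function
\begin{equation*}
z(t)=e^{-tA}\bigl(u_0-A^{-1}\Fcal(u_0)\bigr)+A^{-1}\Fcal(u_0),
\end{equation*}
which tends to $u_0$ in $E_\rho$ as $t\to0$. Lemma~\ref{lem:linear}, applied to $u-z$ on $[0,t]$, and \eqref{eq:small} yield $\|u(t)-z(t)\|_\rho\le C_0C_1t^\nu\to0$.
\end{proof}

\section{Existence of positive solutions to the thin-film equation}\label{sec:film}

A subscript $B$ indicates the boundary conditions $v_x=v_{xxx}=0$ on $\partial\Omega$. We treat the following two settings simultaneously.
\begin{itemize}
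\item[(S)] $E_0=L_p(\Omega)$ and $E_1=W^4_{p,B}(\Omega)$ with $1<p<\infty$. We use the functor $(\cdot,\cdot)_{\theta,p}$ and put $\theta_0=(3+1/p)/4$.
\item[(H)] $E_0=C(\bar\Omega)$ and $E_1=C^4_B(\bar\Omega)$. We use continuous interpolation and put $\theta_0=3/4$.
\end{itemize}
In both cases $E_1\hookrightarrow E_0$ is dense and compact. For $\theta_0<\theta<1$ the interpolation spaces are the fractional Sobolev and little H\"older spaces
\begin{equation}\label{eq:spaces}
E_\theta=W^{4\theta}_{p,B}(\Omega)\quad\text{in case (S)},\qquad E_\theta=h^{4\theta}_B(\bar\Omega)\quad\text{in case (H)},
\end{equation}
see \cite[Thm.~4.3.3]{Tr} and \cite[Thm.~2.3]{AT}. In particular $E_\theta\hookrightarrow C^3(\bar\Omega)$. The next result contains \cite[Thms.~5.1 and 5.4]{LM}.

\begin{theorem}\label{th:film}
In either setting let $\alpha>1$, $\theta_0<\rho\le1$ and $R>0$. There is $T>0$ such that for every $u_0\in E_\rho$ with $\|u_0\|_\rho\le R$ and $\min u_0\ge1/R$ problem \eqref{eq:TF} has a solution
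\begin{equation*}
u\in C([0,T];E_\rho)\cap C^\rho([0,T];E_0)\cap C((0,T];E_1)\cap C^1((0,T];E_0)
\end{equation*}
which is positive on $[0,T]\times\bar\Omega$. If $\rho=1$, then $u\in C([0,T];E_1)\cap C^1([0,T];E_0)$.
\end{theorem}

We need a classical generation result, cf.\ \cite{Ag,St}. In one dimension Levi's parametrix gives a quick proof, which we include for completeness.

\begin{lemma}\label{lem:gen}
If $c\in C(\bar\Omega)$ is positive, then $c\,\partial_x^4\in\Hcal(E_1;E_0)$ in both settings.
\end{lemma}

\begin{proof}
Extend $m=1/c$ and all elements of $E_0$ to $4l$-periodic functions on $\R$ that are even about $\pm l$. Then $E_1$ consists of those $u\in E_0$ whose fourth distributional derivative on $\R$ lies in $E_0$. For $\re\zeta>0$ let
\begin{equation*}
G_\zeta(x)=-\frac14\sum_{k^4=-\zeta,\ \re k>0}k^{-3}e^{-k|x|}.
\end{equation*}
Then $G_\zeta''''+\zeta G_\zeta=\delta_0$ and $|G_\zeta(x)|\le|\zeta|^{-3/4}e^{-|\zeta|^{1/4}|x|/3}$. For $\re\lambda\ge1$ put
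\begin{align*}
U_\lambda f(x)&=\int_\R G_{\lambda m(y)}(x-y)f(y)\,dy,\\
W_\lambda f(x)&=\int_\R\lambda\bigl(m(x)-m(y)\bigr)G_{\lambda m(y)}(x-y)f(y)\,dy .
\end{align*}
These operators preserve the symmetries, and $(\partial_x^4+\lambda m)U_\lambda=1+W_\lambda$. Let $\eta$ be the modulus of continuity of $m$. Young's inequality gives, for some $\eps>0$,
\begin{equation*}
\|U_\lambda\|_{\Lcal(E_0)}\le\frac C{|\lambda|},\qquad
\|W_\lambda\|_{\Lcal(E_0)}\le C\int_0^\infty\eta\bigl(|\lambda|^{-1/4}\xi\bigr)e^{-\eps\xi}\,d\xi .
\end{equation*}
The second bound is at most $1/2$ if $\re\lambda$ is large. Then $u=U_\lambda(1+W_\lambda)^{-1}(mf)$ solves $\lambda u+cu''''=f$, and $|\lambda|\|u\|_0+\|u''''\|_0\le C\|f\|_0$. Hence $\|u\|_1\le C\|f\|_0$. The solution is unique, since $u\in E_1$ and $\lambda u+cu''''=0$ imply $\int_\Omega(\lambda m|u|^2+|u''|^2)\,dx=0$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{th:film}]
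The flux in \eqref{eq:TF} is $\varphi(u,u_{xxx})$, where
\begin{equation*}
\varphi(y,z)=ay^3z+ab^{\alpha-1}y^{\alpha+2}|z|^{\alpha-1}z,\qquad y>0,\ z\in\R .
\end{equation*}
This function is $C^1$ with $\varphi_z\ge ay^3$, and $\varphi_y,\varphi_z$ are locally $\mu$-H\"older for $\mu=\min\{\alpha-1,1\}$. Choose $\beta\in(\theta_0,\rho)$ and $\sigma\in(0,\rho-\beta)$. On the open set $V=\{v\in E_\beta;\ \min v>0\}$ define
\begin{equation*}
\Acal(v)=\varphi_z(v,v_{xxx})\,\partial_x^4,\qquad\Fcal(v)=-\varphi_y(v,v_{xxx})\,v_x .
\end{equation*}
By the chain rule, \eqref{eq:TF} is then \eqref{eq:QP}. As $E_\beta\hookrightarrow C^3(\bar\Omega)$, both maps are locally $\mu$-H\"older, and $\Acal(v)\in\Hcal(E_1;E_0)$ by Lemma~\ref{lem:gen}. Theorem~\ref{th:abstract} applies with $D=\{v\in E_\rho;\ \|v\|_\rho\le R,\ \min v\ge1/R\}$. The solution is positive because it takes values in $V$. If $\rho=1$, then $\dot u=\Fcal(u)-\Acal(u)u$ extends continuously to $t=0$.
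\end{proof}

\section{Uniqueness of positive solutions}\label{sec:unique}

The following statement applies to all solutions of the class in Theorem~\ref{th:film} and contains \cite[Thm.~6.2]{LM}.

\begin{theorem}\label{th:unique}
Let $\alpha>1$ and let $u,v\in C([0,T];C^3(\bar\Omega))\cap C((0,T];E_1)\cap C^1((0,T];E_0)$ be solutions of \eqref{eq:TF} with the same initial value that are positive on $[0,T]\times\bar\Omega$. Then $u=v$.
\end{theorem}

\begin{proof}
Put $w=u-v$ and $J=\varphi(u,u_{xxx})-\varphi(v,v_{xxx})$. For $t>0$ we have $w_t=-J_x$, and $J=w_x=0$ on $\partial\Omega$. Integrating $\nabla\varphi$ along the segment from $(v,v_{xxx})$ to $(u,u_{xxx})$ gives $J=c\,w_{xxx}+d\,w$ with bounded functions $c,d$ and $\inf c>0$. The function $e(t)=\int_\Omega(w^2+w_x^2)\,dx$ is continuous on $[0,T]$, and for $s,t>0$
\begin{equation*}
e(t)-e(s)=\int_\Omega\bigl(w(t)-w(s)\bigr)(1-\partial_x^2)\bigl(w(t)+w(s)\bigr)\,dx .
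\end{equation*}
So $e$ is differentiable for $t>0$, and Young's inequality gives
\begin{align*}
\tfrac12\dot e=\int_\Omega w_t(w-w_{xx})\,dx&=\int_\Omega J\,(w_x-w_{xxx})\,dx\\
&=\int_\Omega\bigl(-c\,w_{xxx}^2+(c\,w_x-d\,w)w_{xxx}+d\,ww_x\bigr)\,dx\le Ce .
\end{align*}
Since $e(0)=0$, Gronwall's lemma yields $e\equiv0$.
\end{proof}

\section{The maximal time of existence}\label{sec:max}

By Theorems~\ref{th:film} and~\ref{th:unique}, each positive $u_0\in E_\rho$ has a unique positive solution $u$ on a maximal interval $[0,\bar T)$. The usual continuation argument recovers the criterion of \cite[Sec.~7]{LM}.

\begin{corollary}
If $\bar T<\infty$ and $\theta_0<\gamma\le1$, then $1/\min u(t)+\|u(t)\|_\gamma\to\infty$ as $t\nearrow\bar T$.
\end{corollary}

\begin{proof}
Otherwise the expression is at most some $R$ along a sequence $t_n\nearrow\bar T$. Theorem~\ref{th:film} with $\rho=\gamma$ gives solutions on $[t_n,t_n+T]$ starting from $u(t_n)$, with $T$ independent of $n$. By Theorem~\ref{th:unique} they agree with $u$ where both are defined. For large $n$ they extend $u$ beyond $\bar T$, a contradiction.
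\end{proof}

\begin{thebibliography}{99}

\bibitem{AT} P.~Acquistapace and B.~Terreni, H\"older classes with boundary conditions as interpolation spaces, \emph{Math. Z.} 195 (1987), 451--471.

\bibitem{Ag} S.~Agmon, On the eigenfunctions and on the eigenvalues of general elliptic boundary value problems, \emph{Comm. Pure Appl. Math.} 15 (1962), 119--147.

\bibitem{A93} H.~Amann, Nonhomogeneous linear and quasilinear elliptic and parabolic boundary value problems, in \emph{Function Spaces, Differential Operators and Nonlinear Analysis}, Teubner, 1993, 9--126.

\bibitem{A95} H.~Amann, \emph{Linear and Quasilinear Parabolic Problems, Vol.~I}, Birkh\"auser, 1995.

\bibitem{AG} L.~Ansini and L.~Giacomelli, Shear-thinning liquid films: macroscopic and asymptotic behaviour by quasi-self-similar solutions, \emph{Nonlinearity} 15 (2002), 2147--2164.

\bibitem{ADLO} W.~Arendt, D.~Dier, H.~Laasri and E.~M.~Ouhabaz, Maximal regularity for evolution equations governed by non-autonomous forms, arXiv:1303.1166.

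\bibitem{ABL} O.~Assenmacher, G.~Bruell and C.~Lienstromberg, Non-Newtonian two-phase thin-film problem: local existence, uniqueness, and stability, arXiv:2101.12243.

\bibitem{BF} F.~Bernis and A.~Friedman, Higher order nonlinear degenerate parabolic equations, \emph{J. Differential Equations} 83 (1990), 179--206.

\bibitem{DG} G.~Da Prato and P.~Grisvard, Equations d'\'evolution abstraites non lin\'eaires de type parabolique, \emph{Ann. Mat. Pura Appl.} 120 (1979), 329--396.

\bibitem{Fr} A.~Friedman, \emph{Partial Differential Equations}, Holt, Rinehart and Winston, 1969.

\bibitem{GT} D.~Gilbarg and N.~S.~Trudinger, \emph{Elliptic Partial Differential Equations of Second Order}, Springer, 1998.

\bibitem{LM} C.~Lienstromberg and S.~M\"uller, Local strong solutions to a quasilinear degenerate fourth-order thin-film equation, \emph{NoDEA Nonlinear Differential Equations Appl.} 27 (2020). Theorem numbers refer to arXiv:1910.07852.

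\bibitem{Lu84} A.~Lunardi, Abstract quasilinear parabolic equations, \emph{Math. Ann.} 267 (1984), 395--415.

\bibitem{Lu95} A.~Lunardi, \emph{Analytic Semigroups and Optimal Regularity in Parabolic Problems}, Birkh\"auser, 1995.

\bibitem{MW} B.-V.~Matioc and C.~Walker, Well-posedness of quasilinear parabolic equations in time-weighted spaces, arXiv:2312.07974.

\bibitem{Si} E.~Sinestrari, On the abstract Cauchy problem of parabolic type in spaces of continuous functions, \emph{J. Math. Anal. Appl.} 107 (1985), 16--66.

\bibitem{So} P.~E.~Sobolevskii, Equations of parabolic type in a Banach space, \emph{Amer. Math. Soc. Transl.} (2) 49 (1966), 1--62.

\bibitem{St} H.~B.~Stewart, Generation of analytic semigroups by strongly elliptic operators under general boundary conditions, \emph{Trans. Amer. Math. Soc.} 259 (1980), 299--310.

\bibitem{Ta} H.~Tanabe, On the equations of evolution in a Banach space, \emph{Osaka Math. J.} 12 (1960), 363--376.

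\bibitem{Tr} H.~Triebel, \emph{Interpolation Theory, Function Spaces, Differential Operators}, North-Holland, 1978.

\end{thebibliography}

\end{document}
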